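# Reaching Stable Coalition Structures by Small Group Deviations

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the information-sharing games of Kleinberg and Ligett, also known as vertex coloring games, every agent wants to belong to a large group that contains none of her enemies. A partition is $k$-stable if no set of at most $k$ agents can gain by moving to a common group. Such partitions always exist and can be found efficiently for $k\le 3$. Their complexity for larger constants $k$ has been open since 2010.

We prove that finding a $k$-stable partition is PLS-complete for every fixed $k\ge 4$, although the input is only an unweighted graph. We also determine the worst-case length of the deviation dynamics on $n$ agents in both unresolved cases. For $k=3$, it is $\Theta(n^2)$, where the best upper bound was $O(n^3)$. For $k\ge4$, it is $2^{\Theta(\sqrt n)}$, where the best lower bound was $n^{\Omega(\log n)}$. The proofs build on two tools that Brandt, Bullinger, and Wilczynski used for single-agent dynamics: intertwined potential functions, and immobile coalitions of prescribed sizes.

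## 1 Introduction

People who share information in a group benefit from every additional friend in it, but may refuse to take part if a single enemy is present. Kleinberg and Ligett [12] proposed a model of this situation in which any two agents are either friends or enemies. Essentially the same game was introduced by Panagopoulou and Spirakis [14] as a strategic version of graph coloring. In both settings, one can expect a few agents to coordinate a move, but not a large crowd. A partition is therefore called *$k$-stable* if no set of at most $k$ agents can improve by jointly entering an existing coalition or founding a new one.

Every sequence of such deviations terminates, so $k$-stable partitions exist. For $k\le3$, it terminates after polynomially many steps, whereas finding a $k$-stable partition is NP-hard if $k$ is part of the input [8, 12]. Kleinberg and Ligett left open whether there is an efficient algorithm for larger constants, and Escoffier, Gourvès, and Monnot [8] conjectured polynomial convergence for every fixed $k$.

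This conjecture was refuted by Ducoffe, Mazauric, and Chaintreau [7] and by Bermond et al. [2]. They showed that the longest sequences have length $\Theta(n^{3/2})$ for $k\le2$, between $\Omega(n^2)$ and $O(n^3)$ for $k=3$, and between $n^{\Omega(\log n)}$ and $2^{O(\sqrt n)}$ for $k\ge4$. Their long sequences occur in games without enemies, where the grand coalition is stable, so they do not address the computational problem. Ducoffe et al. [7] explicitly ask whether a clever choice of deviations can avoid slow convergence or whether finding a 4-stable partition is PLS-complete. To our knowledge, the only hardness result for fixed $k$ is P-hardness, due to Ducoffe [6].

We approach these questions with ideas from Brandt, Bullinger, and Wilczynski [4], who study deviations by single agents in hedonic games. For anonymous games with strict single-peaked preferences, they divide the deviations into two types. A potential built from specially designed bounded values increases under one type and never decreases under the other. A second potential, which counts pairs of agents in a common coalition, then bounds the remaining steps. Their hardness reductions use large immobile coalitions of prescribed sizes, between which a few agents travel so that one departure triggers the next. They do not consider group deviations, but both ideas can be adapted to them. We obtain the following results.

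- Every sequence of 3-deviations has length $O(n^2)$, which matches the known lower bound (Theorem 3.1).
- For $k\ge 4$, the longest sequences have length $2^{\Theta(\sqrt n)}$ (Theorem 4.1).
- For every fixed $k\ge4$, finding a $k$-stable partition is PLS-complete (Theorem 4.2). Hence, no efficient rule for choosing deviations guarantees polynomial convergence, unless every problem in PLS can be solved in polynomial time. The result carries over to the stable networks of [12] and the $k$-strong equilibria of [8] (Corollary 4.9).

The translation to the latter two models is deferred to the appendix.

## 2 Preliminaries and Model

### 2.1 Games with Friends and Enemies

A game is an undirected graph on the agent set $N=[n]=\{1,\dots,n\}$. Adjacent agents are *friends*, and all other pairs are *enemies*. Throughout, a *partition* $\pi$ is a partition of $N$ into cliques, called *coalitions*, and $\pi(i)$ is the coalition of agent $i$. Agents prefer larger coalitions. In the *singleton partition*, every agent is alone.

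### 2.2 Dynamics of Group Deviations

A *$k$-deviation* from $\pi$ is a pair $(D,C)$, where $C\in\pi\cup\{\emptyset\}$ and $D\subseteq N\setminus C$, such that $1\le |D|\le k$, the set $C\cup D$ is a clique, and
$$|C|+|D|>|\pi(i)|\qquad\text{for all } i\in D.$$
The agents in $D$ leave their coalitions and form $C\cup D$. The members of $C$ gain as well, so this is a group version of the individually stable deviations in [4]. A partition without a $k$-deviation is *$k$-stable*. We study the following search problem.

> **$k$-Stable-Partition**
>
> *Input:* An undirected graph.
>
> *Task:* Find a $k$-stable partition.

Let $L(k,n)$ be the maximum length of a sequence of $k$-deviations in a game with $n$ agents. It makes no difference whether we require the sequence to start from the singleton partition. Indeed, every sequence remains valid in the complete graph, where every partition can be reached from singletons.

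A deviation that creates a coalition of size $p$ only alters coalitions of size less than $p$. It therefore strictly increases
$$\sum_{C\in\pi}(n+1)^{|C|}.\tag{1}$$
This known observation has two consequences [2, 7]. First, no multiset of coalition sizes can repeat. Thus $L(k,n)$ is at most the number of integer partitions of $n$, which is $2^{O(\sqrt n)}$ [10]. Second, for fixed $k$, there are polynomially many possible deviations, so $k$-Stable-Partition belongs to the class PLS of polynomial local search problems [11].

## 3 Deviations by Three Agents

The known bound $L(3,n)=O(n^3)$ comes from a cubic potential in the coalition sizes [8, 12]. We replace the sizes by values of order $\sqrt n$ that preserve the differences between coalitions of nearly equal size. The sum of the cubes of these values is only $O(n^2)$, but it can decrease. We compensate for its losses with a second function. As in [4], counting pairs of agents then takes care of the remaining deviations.

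**Theorem 3.1.** *Every sequence of 3-deviations has length at most $4n\lceil\sqrt n\rceil^2+\binom n2$. Consequently, $L(3,n)=\Theta(n^2)$.*

*Proof.* The bound $L(3,n)=\Omega(n^2)$ is proved in [2, 7], so we only need the upper bound.

Given a partition, let $s_1\ge\dots\ge s_n\ge0$ be its coalition sizes, padded with zeros. Put $S_i=s_1+\dots+s_i$ and $\Gamma=\sum_i\binom{s_i}2$. Primes denote quantities after a deviation.

A *skew move* is a deviation in which three agents from three different coalitions of size $p-1$ join a (possibly empty) coalition of size $p-3$. It changes four sizes as follows:
$$(p-1,\,p-1,\,p-1,\,p-3)\ \longrightarrow\ (p,\,p-2,\,p-2,\,p-2).\tag{2}$$
All other 3-deviations are called *ordinary moves*.

**Claim 3.2.** *A skew move leaves $\Gamma$ unchanged. An ordinary move satisfies $\Gamma'>\Gamma$ and $S_i'\ge S_i$ for all $i$.*

*Proof.* Let a coalition of size $s$ own cells numbered $1,\dots,s$. Then $\Gamma+n$ is the sum of all cell numbers. Suppose that $t\le3$ agents deviate and create a coalition of size $p$. This adds cells numbered $p,\dots,p-t+1$ and deletes cells numbered $a_1\ge\dots\ge a_t$, where $a_1\le p-1$.

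If $t=3$ and $a_3=p-1$, the move is a skew move, and the added and deleted numbers have the same sum. Otherwise, $a_l\le p-l+1$ for all $l$, with strict inequality for $l=1$. Then $\Gamma$ increases. Moreover, for each $j\ge0$, the number $d_j=\sum_l\max(s_l-j,0)$ of cells numbered above $j$ does not decrease. The claim follows because $S_i=\min_{j\ge0}(ij+d_j)$, where the minimum is attained at $j=s_i$. ◁

It remains to count skew moves. Define
$$R=\lceil\sqrt n\rceil,\qquad \rho_i=2\max(R+1-i,0),\qquad P_i=\rho_1+\dots+\rho_i .$$
Note that $R\le n\le R(R+1)=P_R$. Let $H$ be the pointwise smallest concave nondecreasing function on $\{0,\dots,n\}$ with $H_i\ge S_i-P_i$ for all $i$. It exists because these properties are preserved by pointwise infima. Since $i\mapsto ni$ is such a function, $H_0=0$. Set
$$u_i=H_i-H_{i-1},\qquad y_i=s_i-u_i,\qquad Y_i=y_1+\dots+y_i=S_i-H_i,$$
and $u_{n+1}=y_{n+1}=0$. Then $u_1\ge\dots\ge u_n\ge0$ and $Y_i\le P_i$. (This way of decomposing a vector is familiar from isotonic regression [1] and from the proximal map of the sorted $\ell_1$ norm [3].) Call $i\in[n]$ a *breakpoint* if $u_i>u_{i+1}$.

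**Claim 3.3.** *Every breakpoint $i$ satisfies $Y_i=P_i$, $i<R$, and $s_i-s_{i+1}>2$. Moreover, $2R\ge y_1\ge\dots\ge y_n\ge0$.*

*Proof.* Let $i$ be a breakpoint. Slightly lowering $H_i$ keeps $H$ concave and nondecreasing, so minimality gives $H_i=S_i-P_i$, that is, $Y_i=P_i$. Since $H_i\ge u_i>0$, we have $P_i<n$ and thus $i<R$. From $Y_{i-1}\le P_{i-1}$ and $Y_{i+1}\le P_{i+1}$, we obtain $y_i\ge\rho_i$ and $y_{i+1}\le\rho_{i+1}=\rho_i-2$. Hence $y_i-y_{i+1}\ge2$ and $s_i-s_{i+1}>2$.

If $i<n$ is not a breakpoint, then $y_i-y_{i+1}=s_i-s_{i+1}\ge0$. Finally, $y_1\le P_1=2R$, and $y_n=s_n\ge0$ because $n$ is not a breakpoint. ◁

Our potentials are
$$\Psi=\sum_{i=1}^n y_i^3,\qquad \Phi=\sum_{i=1}^n\rho_iu_i,\qquad \Lambda=\Psi+12R\,\Phi .$$
Since $\sum_i(y_i+u_i)=n$, Claim 3.3 implies
$$0\le\Lambda\le 4R^2\sum_i y_i+24R^2\sum_iu_i\le24R^2n.\tag{3}$$

**Claim 3.4.** *A skew move increases $\Lambda$ by $6$.*

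*Proof.* Consider the move (2). The index interval $I=\{i:p-3\le s_i\le p\}$ is the same for $s$ and $s'$. Within $I$, consecutive entries differ by at most $2$ in both vectors, because $s$ has an entry $p-1$ and $s'$ has an entry $p-2$. By Claim 3.3, an index $i$ with $i,i+1\in I$ is a breakpoint neither before nor after the move. Every other index satisfies $S_i=S_i'$.

At each breakpoint $i$ of $H$, we therefore have $H_i'\ge S_i'-P_i=H_i$. The function $H$ is linear up to its first breakpoint and between consecutive breakpoints, and it is constant after the last one. (Without breakpoints, it is zero.) Since $H'$ is concave and nondecreasing with $H'_0=0$, it follows that $H'\ge H$. The same argument gives $H\ge H'$.

Thus $u'=u$ and $\Phi'=\Phi$. Moreover, $u$ takes a constant value $\theta$ on $I$. With $a=p-\theta$, we obtain
$$\Psi'-\Psi=a^3+3(a-2)^3-3(a-1)^3-(a-3)^3=6.$$
◁

**Claim 3.5.** *An ordinary move does not decrease $\Lambda$.*

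*Proof.* By Claim 3.2, $S'\ge S$. Hence $\delta_i=H_i'-H_i\ge0$ and $Y_i'-Y_i\ge-\delta_i$ for all $i$. Convexity of the cube on $[0,\infty)$, summation by parts, and Claim 3.3 yield
$$
\begin{aligned}
\Psi'-\Psi&\ge3\sum_i y_i^2(y_i'-y_i)=3\sum_i(y_i^2-y_{i+1}^2)(Y_i'-Y_i)\\
&\ge-12R\sum_i(y_i-y_{i+1})\,\delta_i=-12R\sum_i y_i(u_i'-u_i).
\end{aligned}
$$
Since $Y_i\le P_i$ and $u'$ is nonincreasing,
$$\sum_iy_iu_i'=\sum_iY_i(u_i'-u_{i+1}')\le\sum_iP_i(u_i'-u_{i+1}')=\Phi'.$$
With $u$ in place of $u'$, this computation holds with equality, because $Y_i=P_i$ at every breakpoint. Hence $\sum_iy_iu_i=\Phi$. Together, $\Psi'-\Psi\ge-12R(\Phi'-\Phi)$. ◁

By (3) and the last two claims, there are at most $4R^2n$ skew moves. By Claim 3.2 and $0\le\Gamma\le\binom n2$, there are at most $\binom n2$ ordinary moves. ∎

## 4 Deviations by Four or More Agents

With four agents, a deviation can decrease $\Gamma$. We first show that this allows the dynamics to run a binary counter. Like the quasi-polynomial construction in [2, 7], ours starts from a staircase of coalitions and tracks the number of coalitions of each size.

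**Theorem 4.1.** *For $k\ge4$ and $n\ge100$, we have $L(k,n)\ge2^{\lfloor\sqrt n/2\rfloor-4}-1$. Consequently, $L(k,n)=2^{\Theta(\sqrt n)}$.*

*Proof.* Consider the complete graph and let $b=\lfloor\sqrt n/2\rfloor-4$. Form eight coalitions of each size $1,\dots,b+3$. This takes $4(b+3)(b+4)\le n$ agents, and the others stay alone. Describe a partition by the polynomial $F=\sum_{C\in\pi}X^{|C|}$, and let $F_0$ describe the partition just formed.

A partition *represents* the digits $d_0,\dots,d_{b-1}\in\{0,1,2\}$ if
$$F=F_0+(X-1)^2\sum_{i=0}^{b-1}d_iX^{i+2}.$$
All coefficients of $F-F_0$ are then at least $-4$. Hence there are at least four coalitions of each size $1,\dots,b+3$, and the following operations are possible.

*Increment.* Suppose that $d_0\le1$. An agent moves from one coalition of size $3$ to another. This adds $(X-1)^2X^2$ to $F$, so it raises $d_0$ by one.

*Carry.* Suppose that $i\le b-2$, $d_i=2$, and $d_{i+1}\le1$. Four agents from four coalitions of size $i+4$ join a coalition of size $i+1$. This does not affect the coalitions of size $i+2$, and next an agent moves between two of them. In total, $F$ changes by
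$$\big(X^{i+5}-4X^{i+4}+4X^{i+3}-X^{i+1}\big)+\big(X^{i+3}-2X^{i+2}+X^{i+1}\big)=(X-1)^2\big(X^{i+3}-2X^{i+2}\big).$$
This resets $d_i$ to zero and raises $d_{i+1}$ by one.

With these operations, we can count in binary from $0$ to $2^b-1$. ∎

The game in this proof is trivial to solve. Our main result shows that, in general, the difficulty cannot be blamed on a poor choice of deviations.

**Theorem 4.2.** *$k$-Stable-Partition is PLS-complete for every fixed $k\ge4$.*

Since $k$-stability implies 4-stability, it suffices to prove hardness for $k=4$. We first show how to pass a bit from larger coalitions to smaller ones, and how four-agent deviations allow us to copy it. This lets every 4-stable partition evaluate a Boolean circuit. We then feed the output of the circuit back to its input by means of *registers*. A register is a coalition that is large enough to be read by the circuit if it stores a valid computation, and small enough to be overwritten by the circuit otherwise.

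### 4.1 Anchored Games

The following framework adapts the dummy coalitions of [4]. An *anchored game* is specified by a set of *sites*, a set $T$ of *tokens*, and a symmetric *conflict* relation on $T$. Each site $v$ has a *base* $\beta(v)\in\mathbb Z$ and a set $T(v)\subseteq T$ of *admissible* tokens. Let $K=|T|+1-\min_v\beta(v)$. The agents are the tokens and, for each site $v$, a set of $K+\beta(v)$ *anchors*. The pairs of friends are:

- two anchors of the same site;
- an anchor of $v$ and a token in $T(v)$;
- two tokens that do not conflict.

From now on, $\pi$ is an arbitrary 4-stable partition of an anchored game. The anchors of a site have the same closed neighborhood. They are therefore in one coalition, since otherwise an anchor could join another one whose coalition is at least as large. Anchors of different sites are enemies, so each site has its own coalition.

A site *holds* the tokens in its coalition and *misses* its other admissible tokens. It is *full* if it misses none. The *height* $h$ of a site or token is the size of its coalition minus $K$. Thus $h(v)$ is $\beta(v)$ plus the number of tokens that $v$ holds. A site is *plain* if no two tokens of $T(v)$ conflict. Its *capacity* is then $\beta(v)+|T(v)|$, and we often specify the capacity in place of the base.

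**Lemma 4.3.** *The following statements hold.*

*(a) A token held by no site has height less than $\min_v\beta(v)$.*

*(b) If $v$ misses a token $t$ that conflicts with no token held by $v$, then $h(t)>h(v)$.*

*(c) If a plain site $v$ misses all tokens of a set $D$ with $1\le|D|\le4$, then $h(t)\ge h(v)+|D|$ for some $t\in D$.*

*(d) If a plain site misses at most four tokens, and each missed token has height less than the capacity of the site, then the site is full.*

*Proof.* A coalition without anchors has at most $|T|$ members, which gives (a). If (b) or (c) failed, the tokens in question could join the coalition of $v$ by a 4-deviation. For (d), apply (c) to the set of all missed tokens. ∎

### 4.2 Transmitting Bits

A *wire* of *level* $\ell$ is a token that is admissible only for its one or two *senders* and for at most one *receiver*. The senders are sites of base at most $\ell$, and the receiver is a plain site of capacity $\ell$. The wire *carries 1* if its height is at least $\ell+1$. It *carries 0* if it is not held by a sender of height at least $\ell$. The definitions and Lemma 4.3(a) give three facts, which we use throughout.

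- The receiver misses a wire that carries 1.
- If the receiver misses a wire that carries 0, the wire has height at most $\ell-1$.
- A wire held by none of its senders has height at most $\ell$.

We use three gadgets. Their sites are plain and have exactly the admissible tokens listed. Their inputs are wires of level $\ell$, which they receive, and their outputs are wires that they send.

An *inverter* is one site of capacity $\ell$ with two inputs and two outputs of level $\ell-1$.

A *NAND gadget* consists of two sites of capacity $\ell$. Each has its own pair of inputs, and both are senders of one common output of level $\ell-1$.

An *amplifier* has four inputs and five outputs $f_1,f_2,f_3,g_1,g_2$ of level $\ell-3$. It consists of the sites below. The tokens $a_i,c_i,e_i$ are admissible for no other site.

| Site | Capacity | Admissible tokens |
|---|---|---|
| $v_1$ | $\ell$ | two inputs, $a_1$, $c_1$ |
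| $v_2$ | $\ell$ | the other two inputs, $a_2$, $c_2$ |
| $v_3$ | $\ell-1$ | $a_1,a_2,e_1,f_1$ |
| $v_4$ | $\ell-1$ | $c_1,c_2,e_2,f_2,f_3$ |
| $v_5$ | $\ell-2$ | $e_1,e_2,g_1,g_2$ |

**Lemma 4.4.** *The following statements hold in every anchored game containing the respective gadget.*

*(a) If both inputs of an inverter carry $\sigma$, both outputs carry $1-\sigma$.*

*(b) If the input pairs of a NAND gadget carry $\sigma_1$ and $\sigma_2$, its output carries $1-\sigma_1\sigma_2$.*

*(c) If all inputs of an amplifier carry $\sigma$, then $f_1,f_2,f_3$ carry $\sigma$ and $g_1,g_2$ carry $1-\sigma$.*

*Proof.* Whenever we conclude that a site is full, we use Lemma 4.3(d).

(a) If $\sigma=1$, the site misses two tokens and has height at most $\ell-2$, so the outputs carry 0. If $\sigma=0$, every missed token has height at most $\ell-1$. Hence the site is full and the outputs carry 1.

(b) If $\sigma_1=\sigma_2=1$, both sites have height at most $\ell-2$, so the output carries 0. Suppose that $\sigma_i=0$. If the output had height at most $\ell-1$, the $i$-th site would be full, giving the output height $\ell$. This contradiction shows that the output carries 1.

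(c) Let $\sigma=0$. Every token missed by $v_1$ or $v_2$ has height at most $\ell-1$, so both sites are full. Thus $h(v_3),h(v_4)\le\ell-3$. Every token missed by $v_5$ then has height at most $\ell-3$, so $v_5$ is full and $g_1,g_2$ carry 1. Now $v_3$ and $v_4$ each miss at least three tokens. Their heights are at most $\ell-4$, so $f_1,f_2,f_3$ carry 0.

Let $\sigma=1$. Then $h(v_1),h(v_2)\le\ell-2$. Every token missed by $v_3$ has height at most $\ell-2$, so $v_3$ is full. This improves the bound to $h(v_1),h(v_2)\le\ell-3$. Suppose that $v_4$ misses all five of its tokens. Then $h(v_4)=\ell-6$, while $c_1,c_2,f_2,f_3$ have height at most $\ell-3$. This contradicts Lemma 4.3(c). Hence $v_4$ misses at most four tokens, each of height at most $\ell-2$, and so it is full. Therefore, $f_1,f_2,f_3$ carry 1. Finally, $v_5$ misses $e_1$ and $e_2$, so $h(v_5)\le\ell-4$ and $g_1,g_2$ carry 0. ∎

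A *source* of level $\ell$ consists of 16 wires of level $\ell+1$ and 16 wires of level $\ell$. It carries $\sigma$ if all its wires do. A *request* to a source consists of a level and a sign. The next lemma shows that the number of copies of a bit can grow exponentially with the distance in levels.

**Lemma 4.5.** *Let $q\ge1$ and $w\le\ell-12q$. Consider a source of level $\ell$ whose wires have no receivers yet, and at most $2^q$ requests with levels in $[w,\ell-12q]$. One can attach $O(2^q(\ell-w))$ inverters and amplifiers with the following properties.*

1. *Every wire of the source gets a receiver with four admissible tokens.*
2. *Every request gets its own wire of the requested level, which has no receiver yet.*
3. *If the source carries $\sigma$, the wires for positive requests carry $\sigma$, and those for negative requests carry $1-\sigma$.*

*Proof.* A *cable* of width $\mu$ consists of $2\mu$ wires of the same level, of which $\mu$ carry $\sigma$ and $\mu$ carry $1-\sigma$ whenever the source carries $\sigma$. Inverting the 16 upper wires of the source gives a cable of width 16 and level $\ell$.

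Inverters lower a cable of even width by one level, exchanging the roles of its halves. Applying $\mu$ amplifiers to each half of a cable of width $4\mu$ gives a cable of width $5\mu$, three levels lower. We may also discard wires by leaving them without a receiver. The four rounds $16\to20$, $20\to25$, $24\to30$, and $28\to35$ therefore turn one cable of width 16 into two such cables, twelve levels lower.

Repeating this gives $2^q$ cables of level $\ell-12q$. For each request, lower one of them to the requested level and select a wire from the appropriate half. There are $O(2^q)$ gadgets per level. ∎

Our last gadget can take a token away from a coalition whose height is not known in advance. Let $w<g$ be integers. A *guard* for a token $t$, with *floor* $w$ and *ceiling* $g$, consists of the following plain sites.

- A site $W$ of base $w$, whose admissible tokens are $t$ and new tokens $t_1,\dots,t_{g-w}$, called *rungs*.
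- For each $i\in[g-w]$, a site $Z_i$ of capacity $w+i+2$. Its admissible tokens are $t_i$ and three *control wires* of level $w+i+2$, which it receives.

The guard is *active* if all control wires carry 1, and *inactive* if they all carry 0. In any case, $h(W)\le g+1$.

**Lemma 4.6.** *If the guard is active, then $h(t)\ge g+1$. If it is inactive, then $h(W)\le w+1$.*

*Proof.* Let the guard be active. Then $h(Z_i)\le w+i-1$ for all $i$. If $t_i$ were the first rung missed by $W$, then $h(W)\ge w+i-1\ge h(t_i)$, contradicting Lemma 4.3(b). So $W$ holds all rungs. If $W$ also holds $t$, then $h(t)=g+1$. Otherwise, $h(t)>h(W)=g$ by Lemma 4.3(b).

Let the guard be inactive, and suppose that $t_i$ is the last rung held by $W$. Then $h(t_i)\le w+i+1$. Every control wire missed by $Z_i$ also has height at most $w+i+1$. Hence $Z_i$ is full, although it misses $t_i$. Thus $W$ holds no rung. ∎

### 4.3 The Reduction

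*Proof of Theorem 4.2.* We reduce from Flip, which is PLS-complete [11]. An instance is a Boolean circuit $V:\{0,1\}^r\to\{0,1\}^m$ with gates of fan-in at most two. The task is to find an input $x$ such that no input $y$ at Hamming distance one satisfies $V(y)>V(x)$ in the lexicographic order. (The minimization and maximization versions are equivalent by negating the outputs.)

Let $V$ have $Q$ *nodes*, meaning inputs and gates. We may assume that its outputs are distinct nodes $o_1,\dots,o_m$, with $o_1$ the most significant. Let $z(x)$ be the assignment to all nodes obtained by evaluating $V$ on $x$.

A *label* of an input node is an assignment to that node. A label of a gate is an assignment to the gate and its predecessors that respects its truth table. Each node has at most four labels. We will encode labels by tokens, as in the standard reduction to the clique problem [9]. The idea of writing a better neighbor into another copy of the circuit goes back to Krentel [13].

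**The control circuit.** We first define an auxiliary Boolean circuit. Its inputs are bits $b_j$ and strings $x^j\in\{0,1\}^r$ for $j\in[m]$. It computes:

1. the string $x^*=x^j$ for the largest $j$ with $b_j=1$, or $x^*=0^r$ if there is no such $j$;
2. the first Hamming neighbor $y$ of $x^*$ with $V(y)>V(x^*)$, or $y=x^*$ if there is none;
3. for each label $\alpha$, an output gate whose value is 1 if and only if $\alpha$ disagrees with $z(y)$.

We build this circuit from polynomially many binary NAND gates $\gamma_1,\dots,\gamma_J$, listed in topological order.

**Parameters.** For an integer $q\ge1$, put
$$E=32(r+1),\qquad \Delta=12q+E+4,\qquad M=(J+m+1)\Delta,\qquad w=-QM,$$
and $\ell_j=(J+m+1-j)\Delta$ for $j\in[m]$. Choose the smallest $q\ge1$ with
$$2^q\ge128J+24\,mQ(Q+1)M^2.\tag{4}$$
The right-hand side is at most $q^2$ times a polynomial in the size of $V$. Hence $q$ is logarithmic and $2^q$ is polynomial in this size. Note that $\ell_j+E+2\le M$ for all $j$.

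**Registers.** For each $j\in[m]$, create a site $R_j$ of base $\ell_j+2-QM$, with its own tokens of two kinds.

- For every node and every label $\alpha$ of that node, there are $M$ *block tokens* labeled $\alpha$. The exception is the node $o_j$, for which we only use the labels with $\alpha(o_j)=1$.
- The site $R_j$ is the only sender of $r+1$ sources of level $\ell_j$, which have $E$ wires in total. The wires of the first source are labeled by the empty assignment. For each $i\in[r]$, the wires of one further source are labeled by the assignment that sets the $i$-th input node to 1. These sources stand for the inputs $b_j$ and $x^j_1,\dots,x^j_r$ of the control circuit.

Two tokens of the same register conflict if their labels assign different values to some node. There are no other conflicts. In particular, no two wires conflict, and $R_j$ holds at most $M$ block tokens per node. Thus
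$$w+1\le h(R_j)\le\ell_j+E+2.\tag{5}$$

**Gates.** Each gate $\gamma_s$ gets a source of level $\ell=(J+1-s)\Delta$, whose wires are the outputs of 32 NAND gadgets. The inputs of these gadgets have level $\ell+1$ or $\ell+2$. They are obtained by positive requests to the sources of the two predecessors of $\gamma_s$.

**Guards.** Consider a block token of $R_j$ with label $\alpha$.

- It gets a *lower guard* with floor $w$ and ceiling $0$. The control wires are obtained by positive requests to the source of the output gate for $\alpha$.
- If the token belongs to a node $o_i$ with $i<j$, it also gets an *upper guard* with floor $w$ and ceiling $\ell_j+E+2$. The control wires are requested from the first source of $R_i$, positively if $\alpha(o_i)=0$ and negatively otherwise.

Finally, we serve all requests by applying Lemma 4.5 to every source. Let us check its hypotheses. A guard with ceiling $g$ requests levels between $w+3$ and $g+2$. Hence, by the choice of $\Delta$, every request has level at least $w$ and lies at least $12q$ levels below its source. The gates make $128J$ requests. There are at most $8mQM$ guards, each making at most $3(Q+1)M$ requests. By (4), there are at most $2^q$ requests in total.

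All sites except the registers are plain. The numbers of sites and tokens and the absolute values of the bases are polynomially bounded. Hence the graph of the anchored game can be constructed in polynomial time.

**Correctness.** Let $\pi$ be a 4-stable partition. Define $b_j=1$ if $h(R_j)\ge1$, and $b_j=0$ otherwise.

**Claim 4.7.** *From $\pi$, one can compute in polynomial time strings $x^1,\dots,x^m$ such that the sources of $R_j$ carry $b_j,x^j_1,\dots,x_r^j$. Moreover, if $b_j=1$, then $V(x^j)$ begins with $b_1\cdots b_j$.*

*Proof.* We use induction on $j$. If $b_j=0$, then $h(R_j)\le0<\ell_j$. All wires sent by $R_j$ therefore carry 0, and we set $x^j=0^r$.

Let $b_j=1$. If there were a node for which $R_j$ holds no block token, then $h(R_j)\le\ell_j+E+2-M\le0$. So $R_j$ holds a block token for every node. The labels of the held tokens are mutually consistent and respect all gates. Hence they combine to $z(x^j)$ for a unique input $x^j$. The $j$-th bit of $V(x^j)$ is 1, by the choice of labels for $o_j$.

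By induction and Lemma 4.5, the upper guard of a token with label $\alpha$ for a node $o_i$, $i<j$, is active if $\alpha(o_i)\ne b_i$ and inactive otherwise. By Lemma 4.6 and (5), $R_j$ holds no token whose upper guard is active. Thus $V(x^j)$ begins with $b_1\cdots b_j$.

Suppose that $R_j$ misses a block token $t$ that agrees with $z(x^j)$. The site $W$ of its lower guard has height at most 1. Its upper guard, if it exists, is inactive, so the corresponding site has height at most $w+1$. Hence $h(t)\le1\le h(R_j)$, contradicting Lemma 4.3(b). So $R_j$ holds $M$ tokens for each node, and $h(R_j)\ge\ell_j+2$.

A wire missed by $R_j$ has height at most $\ell_j+1$. By Lemma 4.3(b), $R_j$ therefore holds all its wires that agree with $z(x^j)$, and these carry 1. It misses the other wires, so they carry 0. ◁

Let $x^*$ and $y$ be the strings that the control circuit computes from these $b_j$ and $x^j$. By Claim 4.7, Lemmas 4.4(b) and 4.5, and induction along $\gamma_1,\dots,\gamma_J$, the source of each gate carries the value of that gate. Hence a lower guard is active if its token disagrees with $z(y)$, and inactive otherwise.

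**Claim 4.8.** *The string $x^*$ is a solution of the Flip instance.*

*Proof.* Write $b=b_1\cdots b_m$. By Claim 4.7 and the choice of $x^*$, we have $V(x^*)\ge b$. Suppose that $x^*$ is not a solution. Then $V(y)>b$. Let $j$ be the first position in which $V(y)$ and $b$ differ. In this position, $V(y)$ has a 1 and $b_j=0$. In particular, $h(R_j)\le0$.

We first determine which tokens $R_j$ can hold. The receiver of each of its wires has height at least $\ell_j-4\ge0$. By Lemma 4.3(b), a wire missed by its receiver has positive height, so $R_j$ holds no wire. A block token that disagrees with $z(y)$ has an active lower guard, and thus positive height. Hence every token held by $R_j$ agrees with $z(y)$.

Now let $t$ be a block token of $R_j$ that agrees with $z(y)$. Its lower guard is inactive. Its upper guard, if it exists, is also inactive, because $V(y)$ begins with $b_1\cdots b_{j-1}$. If $R_j$ missed $t$, Lemma 4.6 and (5) would give $h(t)\le w+1\le h(R_j)$, contradicting Lemma 4.3(b). So $R_j$ holds all block tokens that agree with $z(y)$.

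Since the $j$-th bit of $V(y)$ is 1, there are $M$ such tokens for every node, including $o_j$. Therefore $h(R_j)\ge\ell_j+2>0$, a contradiction. ◁

Every 4-stable partition thus yields a solution of the Flip instance in polynomial time. Membership in PLS was observed in Section 2.2. ∎

The theorem also settles the problem in the two original formulations, whose definitions we recall in the appendix. In the network model, one member of the welcoming coalition counts as a deviator. This shifts the threshold by one: Kleinberg and Ligett [12] give efficient algorithms for $k\le4$.

**Corollary 4.9.** *The following problems are complete for PLS under polynomial-time search reductions:*

1. *finding a $k$-stable network for symmetric utilities in $\{-\infty,1\}$, for every fixed $k\ge5$;*
2. *finding a $k$-strong equilibrium of the vertex coloring game, for every fixed $k\ge4$.*

## 5 Conclusion

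We have classified the complexity of finding $k$-stable partitions for every fixed $k$, and we have determined the order of the convergence time, up to the constant in the exponent when $k\ge4$. Table 1 gives an overview. For both questions, the boundary of tractability lies between three and four deviators.

**Table 1.** Convergence time and complexity for fixed $k$.

| $k$ | Earlier bounds on $L(k,n)$ | Order of $L(k,n)$ | $k$-Stable-Partition |
|---|---|---|---|
| $1,2$ | $\Theta(n^{3/2})$ | $\Theta(n^{3/2})$ [2, 7] | polynomial time [8, 12, 14] |
| $3$ | $\Omega(n^2)$ and $O(n^3)$ | $\Theta(n^2)$ (Theorem 3.1) | polynomial time [8, 12] |
| $\ge4$ | $n^{\Omega(\log n)}$ and $2^{O(\sqrt n)}$ | $2^{\Theta(\sqrt n)}$ (Theorem 4.1) | PLS-complete (Theorem 4.2) |

Several questions remain. For $k\le2$, the exact value of $L(k,n)$ follows from the dominance lattice of integer partitions [2, 5], and it would be interesting to find the leading constant for $k=3$. Our reduction only analyzes stable partitions and says nothing about the paths leading to them. It therefore leaves open whether there are initial partitions from which every path to 4-stability has superpolynomial length. Finally, our graphs are tailored to the reduction, and natural restrictions on the friendship graph may restore tractability.

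## Appendix: Omitted Proofs

### A Information-Sharing Networks

In the model of [12], an outcome is a graph on the agents, called a *network*. An agent has utility $-\infty$ if her connected component contains one of her enemies. Otherwise, her utility is the number of other agents in the component. In a *$k$-defection*, a set $D$ of at most $k$ agents creates all edges within $D$, and each member may delete any of her other incident edges. A network is *$k$-stable* if no $k$-defection strictly benefits all its participants.

*Proof of Corollary 4.9(1).* Consider a $k$-stable network with $k\ge5$. Its components are cliques of friends, because an agent with utility $-\infty$ could delete all her edges. Suppose that the partition into components admits a 4-deviation $(D,C)$. Let the members of $D$ delete their old edges and link to each other. If $C\neq\emptyset$, let them also link to one member of $C$, who keeps her edges. The resulting component is $C\cup D$, so this is a profitable 5-defection. Hence the components form a 4-stable partition, and hardness follows from Theorem 4.2.

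Conversely, take a $k$-stable partition $\pi$ and link all pairs within each coalition. Suppose that $D$ has a profitable $k$-defection, and let $X$ be its new component. Each member of $D$ is a friend of all other agents in $X$. If a coalition of $\pi$ meets $X\setminus D$, then it is contained in $X$ and contains a member of $D$.

If there were two such coalitions $A$ and $B$, with $|A|\le|B|$, a member of $A\cap D$ could join $B$ by a 1-deviation. If there is exactly one such coalition $C$, then $X=C\cup D$, and $(D\setminus C,C)$ is a $k$-deviation. If there is none, then $X=D$, and $(D,\emptyset)$ is a $k$-deviation. Each case contradicts the stability of $\pi$. So the network is $k$-stable, and the problem reduces to $k$-Stable-Partition. ∎

### B Vertex Coloring Games

In the game of [8, 14], each of the $n$ agents chooses one of $n$ colors. Her payoff is 0 if an enemy has the same color, and the size of her color class otherwise. A *$k$-strong equilibrium* is a coloring in which no set of at most $k$ agents can change their colors so that all of them strictly gain. They may choose different colors.

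*Proof of Corollary 4.9(2).* Consider a $k$-strong equilibrium with $k\ge4$. If two enemies shared a color, some color would be unused, and either of them could gain by taking it. So the color classes form a partition into cliques. Suppose that this partition admits a 4-deviation $(D,C)$. The agents in $D$ can carry it out by taking the color of $C$, or an unused color if $C=\emptyset$. If $C=\emptyset$ and no color is unused, then all agents are alone and $|D|\ge2$, so one member of $D$ gains by taking the color of another. Hence the partition is 4-stable, and hardness follows from Theorem 4.2.

For membership in PLS, start with pairwise different colors. A profitable change never gives two enemies the same color, and there are at most $n^{O(k)}$ changes to examine. It remains to show that each profitable change increases the potential (1).

Let $p$ be the largest old size of a class that loses a member. This member ends up in a class of size greater than $p$. That class either had size at most $p$ or has lost nobody, so it has grown. Its term in (1) therefore rises by at least $n(n+1)^p$. At most $n-1$ other classes shrink, and each of them loses at most $(n+1)^p$. Thus the potential strictly increases. ∎
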